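\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathfrak B}
\newcommand{\ee}{\mathbf e}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp criterion for power-law localization]{Localization for Almost-Periodic Operators with Power-law Long-range Hopping: A Necessary and Sufficient Condition for Reducibility}
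\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D=\diag(d_i)$ and let $t$ be a weight of power-law type. We prove that, for small $\eps$, every perturbation with $|T_{ij}|\le\eps t(|i-j|)$ can be removed by a diagonal counterterm and a conjugation close to the identity in the Schur norm if and only if $\sup_i\sum_{j\ne i}t(|i-j|)/|d_i-d_j|<\infty$. For distal potentials of exponent $\tau\geq d$ on $\Z^d$, this lowers the decay exponent $s>d+\tau$ in Shi's theorem to the optimal $s>\tau$ and identifies the endpoint condition. For H\"older monotone quasi-periodic potentials we prove localization without a counterterm under the corresponding arithmetic condition. In the Lipschitz case this condition is also necessary for summability of the eigenfunctions, and at $s=\tau$ there may be no eigenvalues at all.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Anderson \cite{And58}, the localization of a quantum particle on a lattice has been understood as a competition between the hopping amplitudes and the differences of the on-site energies. The competition is most delicate when the hopping decays only like a power of the distance. Such hopping describes dipolar excitations. It also arises from the quantum kicked rotor with a non-smooth kick, through the transformation of Fishman, Grempel and Prange \cite{FGP82}. For random potentials at large disorder, Aizenman and Molchanov \cite{AM93} showed that any decay exponent larger than the dimension gives localization. In this paper we determine how much decay is needed for almost-periodic potentials with separated values.

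Consider the operator $T+D$ on $\ell^2(\Z^d)$, where $T$ is small and $D=\diag(d_i)$ satisfies
\begin{equation}\label{distal}
|d_i-d_j|\ge\gamma|i-j|^{-\tau}\qquad(i\ne j).
\end{equation}
Examples are $\tan\pi(i\cdot\omega)$, $\exp(2\pi\ii i\cdot\omega)$ and $i\cdot\omega \bmod 1$ with Diophantine $\omega$, and certain limit-periodic sequences. Arbitrarily small diagonal perturbations can destroy \eqref{distal}. Craig \cite{Cra83} therefore fixed the eigenvalues and corrected the potential. In this \emph{inverse problem} one looks for a diagonal $X$ and a matrix $Q$ close to $I$ with
\begin{equation}\label{main}
(T+D+X)Q=QD .
\end{equation}
For rapidly decaying $T$ it was solved by Craig and, in translation invariant Banach algebras, by P\"oschel \cite{Pos83}. Bellissard, Lima and Scoppola \cite{BLS83} solved the \emph{direct problem}, in which the potential is prescribed, for meromorphic monotone potentials.

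Shi \cite{Shi23} extended these results to power-law hopping by a Nash--Moser iteration; see also \cite{SW23}. His main theorem requires $T$ to have Sobolev regularity above $\tau+d/2$. For $|T_{ij}|\le\eps|i-j|^{-s}$ this reads $s>d+\tau$, and it is suggested in \cite{Shi23} that the bound may be sharp. The direct problem for general monotone potentials was solved in \cite{JK19,CSZ25,KPS25,Cao26} for finite-range or exponential hopping. For power-law hopping the best result we know is the recent theorem of Cao, Shi and Wang \cite{CSW26}. It gives localization for Lipschitz monotone quasi-periodic potentials and self-adjoint Toeplitz hopping when $s>\tau>d$. It leaves the endpoint $s=\tau$ open, and it does not apply to limit-periodic or non-self-adjoint operators or to \eqref{main}.

First order perturbation theory gives $Q_{ij}\approx T_{ij}/(d_j-d_i)$. Our main result is that the absolute convergence of this single term decides the problem. If $t$ is a weight of power-law type, then \eqref{main} is solvable near the identity for all $|T_{ij}|\le\eps t(|i-j|)$ and some $\eps>0$ exactly when
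\[
\sup_i\sum_{j\ne i}\frac{t(|i-j|)}{|d_i-d_j|}<\infty .
\]
No Diophantine condition, self-adjointness or translation invariance is assumed. We draw three consequences.
\begin{itemize}
\item Under \eqref{distal} with $\tau\ge d$, the condition $s>\tau$ suffices, both for pointwise decay and in the Sobolev norms of \cite{Shi23}. For $\tau>d$ the exact endpoint condition is $\sum_n2^{n\tau}t(2^n)<\infty$.
\item The direct problem for $\alpha$-H\"older monotone potentials is solvable whenever $\sum_kt(|k|)\|k\cdot\omega\|_\T^{-\alpha}$ is small. This recovers the localization theorem of \cite{CSW26} and extends it to logarithmic corrections of the endpoint and to $\alpha>1$.
\item For $\alpha=1$ that condition is necessary for the eigenfunctions to be summable. If $\sum_kt(|k|)^2\|k\cdot\omega\|_\T^{-2}=\infty$, the point spectrum can be empty. In particular, the theorem of \cite{CSW26} is false at $s=\tau$.
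\end{itemize}

The proof measures the conjugation and the remainder in different norms. The conjugation is measured by its row and column sums, and the remainder by its largest entry. The second norm is a module norm over the first, so the volume of a box is never lost in a product. The lattice is summed over only when we divide by $d_i-d_j$, and there most of the divisors are large. That observation about small divisors goes back to R\"ussmann \cite{Rus75}, and sparseness of resonant sites is also the source of the gain in \cite{CSW26}. The iteration converges only linearly and treats one dyadic scale per step, in the manner of \cite{Rus10,Pos11}. For vector fields on tori, endpoint regularity has been studied in \cite{Pos21,Pau26}. The counterterm is handled as in \cite{Cra83,Pos83,Shi23}.

We deduce the direct theorem from the inverse one. The eigenvalues of periodic approximants are separated at every coupling, so they can serve as $D$ in \eqref{main}. Uniqueness of the counterterm then closes a continuity argument. The separation comes from an interlacing argument of the kind introduced by Jitomirskaya and Kachkovskiy \cite{JK19} and developed in \cite{KPS25,Cao26}. A homotopy in the coupling is also used in \cite{CSW26}, to select local eigenvalue branches.

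\subsection{Structure of the paper}
The results are stated in \S2, where Remark \ref{open} records what we do not prove. The norms and some elementary lemmas are collected in \S3, and the iteration is carried out in \S4. We prove the theorems on the inverse problem in \S5, the theorem on monotone potentials in \S6, and its sharpness in \S7.

\section{Main results}

We write $|k|=\max_u|k_u|$, $\langle k\rangle=\max\{1,|k|\}$, $\ee(y)=\exp(2\pi\ii y)$ and $\|y\|_\T=\operatorname{dist}(y,\Z)$.

\subsection{Weights and matrices}
Let $0<a\le b$. A function $t:[1,\infty)\to(0,\infty)$ is an \emph{$(a,b)$-weight} if $r^at(r)$ is nonincreasing and $r^bt(r)$ is nondecreasing. We put $t(r)=t(1)$ for $0\le r<1$. The basic example is $\eps r^{-s}(1+\log r)^{-\beta}$ with $s>0$ and $\beta\ge0$.

Matrices are indexed by a finite or countable set $\X$ with an integer-valued metric $\rho$. The main case is $\X=\Z^d$ with $\rho(i,j)=|i-j|$. The \emph{Schur norm}
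\[
\|A\|=\max\Big\{\sup_i\sum_j|A_{ij}|,\ \sup_j\sum_i|A_{ij}|\Big\}
\]
dominates the operator norm $\|A\|_{\rm op}$ on $\ell^2(\X)$.

A \emph{solution} of \eqref{main} is a pair $(X,Q)$, with $X=\diag(X_i)$ bounded, for which \eqref{main} holds entrywise. Suppose that $T$ is bounded on $\ell^2$ and $\|Q-I\|<1$. Then $Q^{\pm1}$ preserve the domain of $D$, by \eqref{inv} below. Hence the columns of $Q$ form a Riesz basis of eigenfunctions of $T+D+X$ with eigenvalues $d_i$.

\subsection{Translation invariant Banach algebras}
As in \cite{Pos83,Shi23}, let $\B$ be a Banach algebra of sequences on $\Z^d$ under pointwise operations, with $\|1\|_\B=1$, on which translations act isometrically. If all diagonals $A_k=(A_{i,i-k})_{i\in\Z^d}$ of $A$ lie in $\B$, put
\[
\|A\|_{p,s}=\big\|\big(\langle k\rangle^s\|A_k\|_\B\big)_{k\in\Z^d}\big\|_{\ell^p},\qquad 1\le p\le\infty .
\]
The Sobolev norm of \cite{Shi23} is the case $p=2$.

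\subsection{The reducibility theorems}
For a weight $t$ and distinct complex numbers $d_i$, define
\[
M_{ij}=\frac{t(\rho(i,j))}{|d_i-d_j|}\quad(i\ne j),\qquad M_{ii}=0,\qquad \kappa=\|M\|=\sup_i\sum_jM_{ij}.
\]

\begin{thm}\label{thmA}
Let $t$ be an $(a,b)$-weight.

{\rm(i)} There are $c_0,C_0>0$, depending only on $a,b$, with $c_0C_0\le1/10$ and the following property. If $\kappa\le c_0$ and
\begin{equation}\label{Tbound}
|T_{ij}|\le t(\rho(i,j))\qquad(i,j\in\X),
\end{equation}
then \eqref{main} has a solution with $\|Q^{\pm1}-I\|\le C_0\kappa$, $|X_i+T_{ii}|\le C_0\kappa\, t(1)$ and
\begin{equation}\label{Phi}
|(Q^{\pm1})_{ij}|\le\Phi_{ij}\quad(i\ne j),\qquad\text{where }\ \Phi=\sum_{l\ge1}(C_0M)^l .
\end{equation}
If $D$ is real and $T$ is Hermitian, then $X$ is real, $Q$ can be taken unitary, and
\begin{equation}\label{dyn}
\sup_{z\in\R}\big|(Qe^{-\ii zD}Q^{-1})_{ij}\big|\le\Phi_{ij}\qquad(i\ne j).
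\end{equation}
If $\X=\Z^d$ and a closed translation invariant unital subalgebra of $\ell^\infty$ contains all $T_k$ and all $((d_i-d_{i-k})^{-1})_i$, $k\neq0$, then it contains $(X_i)_i$.

{\rm(ii)} Conversely, suppose that \eqref{main} has a solution with $\|Q-I\|\le1/3$ for every finitely supported real symmetric $T$ obeying \eqref{Tbound}. Then $\kappa\le2/3$.
\end{thm}

Replacing $t$ by $\eps t$ gives the equivalence stated in the introduction. We next specialize to \eqref{distal}. In the following theorem $\B=\ell^\infty$, and $c,C$ depend only on $d,\tau$ and on $a,b$ or $s$.

\begin{thm}\label{thmB}
Let $D$ satisfy \eqref{distal} on $\Z^d$. Assume that $\tau\ge d$ or that $D$ is real.

{\rm(i)} If $\tau>d$, then $\kappa\le C\gamma^{-1}\sum_{n\ge0}2^{n\tau}t(2^n)$. If $\tau\le d$, the same holds with an extra factor $n+1$ in the sum.

{\rm(ii)} If $s>\tau$ and $t(r)=\eps r^{-s}$ with $\eps\le c\gamma$, then Theorem \ref{thmA}{\rm(i)} applies and
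\[
\Phi_{ij}\le C\eps\gamma^{-1}|i-j|^{\tau-s}\qquad(i\neq j).
\]
If $\tau>d$, then also $\sup_i\sum_{|j-i|\ge N}\Phi_{ij}\le C\eps\gamma^{-1}N^{\tau-s}$ for $N\ge1$.

{\rm(iii)} If $s>\tau$ and $\|T\|_{2,s}\le c\gamma$, then \eqref{main} has a solution with $\|Q^{\pm1}-I\|\le C\gamma^{-1}\|T\|_{2,s}$.

{\rm(iv)} For each $\tau>d$ there is a real limit-periodic $D$, satisfying \eqref{distal} for some $\gamma>0$, with the following property. If $\sum_n2^{n\tau}t(2^n)=\infty$ and $\eps>0$, then there is a real symmetric $T$ of finite range, with $|T_{ij}|\le\eps t(|i-j|)$ and $\|T\|_{2,\tau}\le\eps$, for which \eqref{main} has no solution with $\|Q-I\|_{\rm op}\le1/3$.
\end{thm}

\begin{rem}
By (iv) with $t(r)=r^{-\tau}$, both (ii) and (iii) fail at $s=\tau>d$, even if closeness to $I$ is measured in the operator norm. At $\tau=d$ the factor $n+1$ cannot be dropped: take $d_i=\ee(i\cdot\omega)$ with $\omega$ badly approximable, and use Lemma \ref{lower} and \eqref{tail}. In the excluded case, $D$ non-real and $\tau<d$, Lemma \ref{count} shows that $s>d$ suffices in the first assertion of (ii).
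\end{rem}

The same iteration keeps track of an arbitrary algebra $\B$. Assume that the following sequences lie in $\B$, and put
\[
g_k=\big\|\big((d_i-d_{i-k})^{-1}\big)_i\big\|_\B\qquad(k\ne0).
\]

\begin{thm}\label{thmC}
Let $1/p+1/p'=1$ and $0<\tau\le\nu$. Assume that
\begin{equation}\label{gk}
g_k\le\gamma^{-1}|k|^\tau,\qquad\big\|(g_k)_{0<|k|\le N}\big\|_{\ell^{p'}}\le\gamma^{-1}N^\nu\quad(N\ge1).
\end{equation}
Let $s>\nu$, or let $p=1$ and $s\ge\nu$. There are $c,C>0$, depending only on $p,s,\nu,\tau$, such that if $\|T\|_{p,s}\le c\gamma$, then \eqref{main} has a solution with
\[
\|X\|_{1,0}\le C\|T\|_{p,s},\qquad
\|Q^{\pm1}-I\|_{1,0}+\|Q^{\pm1}-I\|_{p,s-\tau}\le C\gamma^{-1}\|T\|_{p,s}.
\]
Suppose in addition that \eqref{gk} persists under all diagonal perturbations of $D$ of $\B$-norm at most $\eta$, and that $\|T\|_{p,s}\le c\eta$. Then $(T+D)Q=Q(D+X)$ is solvable with the same bounds. In both cases $Q$ can be taken unitary if $D$ and $T$ are real symmetric.
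\end{thm}

\begin{rem}
The first inequality in \eqref{gk} implies the second with $\nu=\tau+d/p'$, after replacing $\gamma$ by $3^{-d}\gamma$. Thus $p=2$ gives \cite[Theorems 2.1 and 2.2]{Shi23} with linear estimates and a loss of exactly $\tau$ derivatives. The case $p=1$ reaches the endpoint $s=\tau$.
\end{rem}

\subsection{Power-law localization for monotone potentials}
Let $\alpha\ge1$, and let $f:[0,1)\to[-\infty,\infty)$ be finite on $(0,1)$ and satisfy
\begin{equation}\label{mono}
f(y')\ge f(y)+(y'-y)^\alpha\qquad(0\le y<y'<1).
\end{equation}
Let $x_i\in[0,1)$ be the fractional part of $x+i\cdot\omega$. The phase $x$ is \emph{allowed} if all $f(x_i)$ are finite. Consider
\[
H=T_\phi+\diag(f(x_i)),\qquad (T_\phi)_{ij}=\phi_{i-j},\qquad\phi_{-k}=\overline{\phi_k},
\]
and put
\[
\kappa_\alpha=\sum_{k\ne0}\frac{t(|k|)}{\|k\cdot\omega\|_\T^{\alpha}} .
\]

\begin{thm}\label{thmD}
Let $t$ be an $(a,b)$-weight. There is $c=c(a,b,d,\alpha)>0$ such that the following holds if $\kappa_\alpha\le c$ and $|\phi_k|\le t(|k|)$ for all $k$. For every $f$ satisfying \eqref{mono} and every allowed phase, there is a unitary $Q$ with $Q^{-1}HQ=\diag(E_i)$ and $\|Q-I\|\le C_0\kappa_\alpha$. The eigenvalues satisfy
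\[
E_j-E_i\ge(x_j-x_i)^\alpha\quad\text{if }x_j>x_i,\qquad |E_i-f(x_i)-\phi_0|\le C_0\kappa_\alpha t(1).
\]
For $i\ne j$, both $|Q_{ij}|$ and $\sup_{z\in\R}|(e^{-\ii zH})_{ij}|$ are at most $\Phi_{ij}$, where $\Phi$ is formed as in \eqref{Phi} from $M_{ij}=t(|i-j|)\|(i-j)\cdot\omega\|_\T^{-\alpha}$.
\end{thm}

\begin{rem}\label{dioph}
Suppose that
\begin{equation}\label{DC}
\|k\cdot\omega\|_\T\ge\gamma|k|^{-\tau}\qquad(k\ne0)
\end{equation}
and $\alpha\tau>d$. Lemma \ref{count}, applied to $d_i=\ee(i\cdot\omega)$, gives $\kappa_\alpha\le C\gamma^{-\alpha}\sum_n2^{n\alpha\tau}t(2^n)$. So $t(r)=\eps r^{-\alpha\tau}(1+\log r)^{-\beta}$ is admissible for every $\beta>1$ and small $\eps$. For $t(r)=\eps r^{-s}$ with $s>\alpha\tau$, Lemma \ref{paths} gives $\sum_{|j-i|\ge N}\Phi_{ij}\le C\eps\gamma^{-\alpha}N^{\alpha\tau-s}$. For $\alpha=1$, \cite[Theorem 1.1]{CSW26} gives such a bound with any exponent larger than $\tau-s$.
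\end{rem}

The Maryland potential corresponds to $f(y)=-\cot\pi y$, which satisfies \eqref{mono} with $\alpha=1$. It shows that Theorem \ref{thmD} is sharp for each individual frequency.

\begin{thm}\label{thmE}
Let $t$ be a weight with $\sum_{k\in\Z^d}t(|k|)<\infty$, and let $k\cdot\omega\notin\Z$ for all $k\ne0$. Put $V_x=\diag(\tan\pi(x+i\cdot\omega))$.

{\rm(i)} If $\sum_{k\ne0}t(|k|)\|k\cdot\omega\|_\T^{-1}=\infty$, then for every $\eps>0$ there is a real even $\phi$ with $|\phi_k|\le\eps t(|k|)$ such that $T_\phi+V_0$ has a simple eigenvalue whose eigenfunction is not in $\ell^1$.

{\rm(ii)} If $\sum_{k\ne0}t(|k|)^2\|k\cdot\omega\|_\T^{-2}=\infty$, then there is $\phi$ with $\phi_0=0$, $\phi_{-k}=\overline{\phi_k}$ and $|\phi_k|=t(|k|)$ for $k\ne0$, such that $\eps T_\phi+V_x$ has no eigenvalues, for all small $\eps>0$ and all $x$ for which $V_x$ is defined.
\end{thm}

\begin{rem}
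For every $\tau>d$ there is $\omega$ satisfying \eqref{DC} for some $\gamma>0$, with $\liminf|k|^\tau\|k\cdot\omega\|_\T<\infty$. Indeed, choose $\omega_1$ with continued fraction denominators $q_{n+1}\asymp q_n^\tau$. By the Borel--Cantelli lemma, almost every choice of the other coordinates will do. For such $\omega$, part (ii) applies to $t(r)=r^{-\tau}$. Hence localization at small coupling holds for $s>\tau$ and fails at $s=\tau$.
\end{rem}

\begin{rem}\label{open}
Suppose that the series in Theorem \ref{thmE}(i) diverges and the one in (ii) converges. Then the conclusion of Theorem \ref{thmD} fails for $\alpha=1$, but we do not decide whether the spectrum stays pure point. We also make no claim that the condition of Theorem \ref{thmD} is necessary when $\alpha>1$.
\end{rem}

\subsection{Application to almost-periodic operators}

\begin{ex}[Limit-periodic potentials]
Let $\mathfrak L$ be the closure in $\ell^\infty$ of the sequences whose period is a power of $2$. P\"oschel \cite{Pos83} constructed two real sequences in $\mathfrak L$ satisfying \eqref{distal}, whose inverse differences lie in $\mathfrak L$. The first has $\tau=d$ and is dense in $[0,1]$. The second has $\tau=d\log_23$ and is dense in the standard Cantor set. Let $T_\phi$ be Hermitian with $|\phi_k|\le\eps\langle k\rangle^{-s}$ and $\eps$ small. Theorems \ref{thmA} and \ref{thmB} give a potential $V\in\mathfrak L$ such that $T_\phi+V$ has pure point spectrum equal to $[0,1]$ if $s>d$. They give another, with pure point spectrum equal to the Cantor set, if $s>d\log_23$. The main theorem of \cite{Shi23} requires $s>2d$ and $s>d+d\log_23$, respectively.
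\end{ex}

\begin{ex}[Quasi-periodic potentials]
Let $d_i=f(i\cdot\omega)$, where $\omega$ satisfies \eqref{DC} with $\tau>d$. Take $f(z)=\tan\pi z$ or $f(z)=\ee(z)$ with the algebra of holomorphic functions used in \cite{Shi23}, or $f(z)=z\bmod1$ with the algebra of functions of bounded variation. The function $(f-f(\cdot-y))^{-1}$ is explicit in each case, and its norm is at most $C/\|y\|_\T$. By Lemma \ref{count}, \eqref{gk} holds with $\nu=\tau$ for every $p$, after a change of $\gamma$. So Theorem \ref{thmC} solves \eqref{main} for all $s>\tau$, with the counterterm in the same algebra.
\end{ex}

\section{Preliminaries}

\subsection{The two norms}
We run the iteration in two settings at once. In each, $|A|$ is a nonnegative matrix attached to $A$, and $g_{ij}$ is defined for $i\neq j$.
\begin{itemize}
\item[(S)] $\X$ is arbitrary, $|A|_{ij}=|A_{ij}|$ and $g_{ij}=|d_i-d_j|^{-1}$.
\item[(B)] $\X=\Z^d$, all diagonals lie in $\B$, $|A|_{ij}=\|A_{i-j}\|_\B$ and $g_{ij}=g_{i-j}$.
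\end{itemize}
In both settings $|A_{ij}|\le|A|_{ij}$ and $|AA'|\le|A||A'|$ entrywise. In (B) the first inequality holds because point evaluations are characters of $\B$. The second holds because $(AA')_k$ is the sum over $l$ of the products of $A_l$ with a translate of $A'_{k-l}$.

Fix $p\in[1,\infty]$. For a nonnegative matrix $F$, let $\nn F$ be the supremum of the $\ell^p$ norms of its rows and columns. For $\sigma\ge0$ put
\[
A^{[\sigma]}=\big(e^{\sigma\rho(i,j)}|A|_{ij}\big),\qquad \|A\|_\sigma=\|A^{[\sigma]}\|,\qquad\nn A_\sigma=\nn{A^{[\sigma]}} .
\]
In (B) we have $\|A\|_0=\|A\|_{1,0}$ and $\nn A_0=\|A\|_{p,0}$. The triangle inequality for $\rho$ gives $(AA')^{[\sigma]}\le A^{[\sigma]}A'^{[\sigma]}$. By the Schur test and Minkowski's inequality,
\begin{equation}\label{module}
\|AA'\|_\sigma\le\|A\|_\sigma\|A'\|_\sigma,\qquad\nn{ARA'}_\sigma\le\|A\|_\sigma\nn R_\sigma\|A'\|_\sigma .
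\end{equation}
In every product below, one factor has bounded entries and the others have finite Schur norm. Such products converge absolutely and are associative.

Write $\overline A$ for the diagonal part of $A$, and put $[D,A]_{ij}=(d_i-d_j)A_{ij}$. Then \eqref{main} reads $[D,Q]+(T+X)Q=0$. If $A,A'$ have finite Schur norm and $[D,A],[D,A']$ have bounded entries, then
\begin{equation}\label{leib}
[D,AA']=[D,A]A'+A[D,A'] .
\end{equation}
Let $T$ have bounded entries, and let $(X,Q)$ be a solution with $\|Q-I\|<1$. Applying \eqref{leib} to the terms of the Neumann series gives
\begin{equation}\label{inv}
[D,Q^{-1}]=-Q^{-1}[D,Q]Q^{-1}=Q^{-1}(T+X).
\end{equation}

\subsection{Uniqueness}

\begin{lem}\label{unique}
Let the $d_i$ be distinct and let $T$ have bounded entries.

{\rm(i)} If $(X,Q)$ and $(X',Q')$ are solutions with $\|Q-I\|,\|Q'-I\|\le1/5$, then $X=X'$ and $Q^{-1}Q'$ is diagonal.

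{\rm(ii)} Let $D$ be real and $T$ Hermitian, and let $(X,Q)$ be a solution with $\|Q^{\pm1}-I\|\le\eta\le1/5$. Then $X$ is real and $Q^*Q$ is diagonal. The unitary matrix $U=Q(Q^*Q)^{-1/2}$ gives a solution $(X,U)$ with $|U_{ij}|\le2|Q_{ij}|$ and $\|U-I\|\le3\eta$.
\end{lem}

\begin{proof}
(i) Put $Y=X-X'$. By \eqref{leib} and \eqref{inv}, $[D,Q^{-1}Q']=Q^{-1}YQ'$, so the right side has zero diagonal. The entries of $Q^{-1}YQ'-Y$ are bounded by
\[
\big(\|Q^{-1}\|\|Q'-I\|+\|Q^{-1}-I\|\big)\sup_i|Y_i|\le\tfrac12\sup_i|Y_i| .
\]
Hence $Y=0$. Then $[D,Q^{-1}Q']=0$, and $Q^{-1}Q'$ is diagonal.

(ii) The adjoint of \eqref{inv} says that $(X^*,(Q^{-1})^*)$ is a solution. By (i), $X=X^*$ and $(Q^*Q)^{-1}$ is diagonal. Thus $U$ is obtained by dividing the columns of $Q$ by their $\ell^2$ norms, which lie in $[1-\eta,1+\eta]$. The bounds follow.
\end{proof}

\subsection{Sums of small divisors}

\begin{lem}\label{count}
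Assume \eqref{distal}. Put $\beta=\tau/d$, or $\beta=\max\{1,\tau/d\}$ if $D$ is real. Then for $\mu\ge1$, integers $N\ge1$ and all $i$,
\[
\sum_{0<|j-i|\le N}|d_i-d_j|^{-\mu}\le\big(2\gamma^{-1}(4N)^\tau\big)^\mu\sum_{m=1}^{(3N)^d}m^{-\mu\beta}.
\]
\end{lem}

\begin{proof}
Let $\delta_1\le\delta_2\le\cdots$ be the numbers $|d_i-d_j|$ in the sum. Counting $i$ itself, there are $m+1$ sites in a cube of side $2N$ whose values lie within $\delta_m$ of $d_i$. Cut the cube into $\lfloor m^{1/d}\rfloor^d\le m$ equal cubes, each of side at most $4Nm^{-1/d}$. Two of the sites share a cube, so $2\delta_m\ge\gamma(4N)^{-\tau}m^{\tau/d}$. If $D$ is real, the $m+1$ values are $\gamma(2N)^{-\tau}$-separated and lie in an interval of length $2\delta_m$. So in that case also $2\delta_m\ge\gamma(2N)^{-\tau}m$.
\end{proof}

\begin{lem}\label{lower}
For all $\omega\in\R^d$, $\alpha\ge1$ and integers $N\ge1$, with $P=(N+1)^d$,
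\[
\sum_{0<|k|\le N}\|k\cdot\omega\|_\T^{-\alpha}\ge\sum_{m=1}^{P-1}(P/m)^\alpha .
\]
\end{lem}

\begin{proof}
Order the $P$ points $k\cdot\omega$, $k\in\{0,\dots,N\}^d$, cyclically on $\T=\R/\Z$. The $P$ arcs spanned by $m+1$ consecutive points have total length $m$, so one has length at most $m/P$. Subtracting its first point from the others gives $m$ distinct vectors with $0<|k|\le N$ and $\|k\cdot\omega\|_\T\le m/P$. So the $m$-th largest term on the left is at least $(P/m)^\alpha$.
\end{proof}

\subsection{Decay of the majorant}

\begin{lem}\label{paths}
Let $\X=\Z^d$, $C_0\|M\|\le1/2$ and $\beta>0$. If $M_{ij}\le A|i-j|^{-\beta}$ for $i\ne j$, then $\Phi_{ij}\le C(\beta)C_0A|i-j|^{-\beta}$ for $i\ne j$. If $\sup_i\sum_{|j-i|\ge N}M_{ij}\le AN^{-\beta}$ for $N\ge1$, then $\Phi$ obeys the same bound with $C(\beta)C_0A$ in place of $A$.
\end{lem}

\begin{proof}
A path of $l$ steps between sites at distance at least $N$ contains a step of length at least $N/l$. There are $l$ positions for that step. Estimate it by the hypothesis, and the other steps by the Schur norm. In both cases the term $(C_0M)^l$ contributes at most $l\,2^{1-l}C_0A(l/N)^\beta$. Now sum over $l$.
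\end{proof}

\section{The iteration scheme}

For any matrix $A$, let $A^{(0)}$ be its part with $\rho(i,j)\le1$. For $n\geq1$, let $A^{(n)}$ be its part with $2^{n-1}<\rho(i,j)\le2^n$. Fix $0<\theta<1$ and put
\[
K=2\log(16/\theta),\qquad\sigma_n=2^{-n}K,\qquad r_{-1}=0,\qquad r_n=\theta r_{n-1}+4e^K\nn{T^{(n)}}_0 .
\]

\begin{prop}\label{iter}
In either setting, assume that $\sum_nr_n<\infty$ and that the following holds.
\begin{itemize}
\item[(H)] Whenever $F_0,F_1,\dots$ are nonnegative matrices with $\nn{F_n}\le r_n$, the matrices
\[
(B_n)_{ij}=g_{ij}(F_n)_{ij}\mathbf 1_{0<\rho(i,j)\le2^n}
\]
have a sum $B$ with $\|B\|\le\theta/16$.
\end{itemize}
Then \eqref{main} has a solution with $\nn X_0\le\sum_nr_n$ and $|Q^{\pm1}-I|\le\sum_{l\ge1}B^l$, for one of the matrices $B$ in {\rm(H)}. Moreover, $Q^{\pm1}-I=\sum_n\Delta_n^\pm$, where
\begin{equation}\label{Delta}
\nn{\Delta_n^\pm}_{\sigma_n}\le2r_n\sup_{0<\rho(i,j)\le2^n}g_{ij}.
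\end{equation}
\end{prop}

\begin{proof}
Write $T_{<n}=T^{(0)}+\dots+T^{(n-1)}$. Starting from $Q_0=I$ and $X_0=R_0=0$, we construct matrices $Q_n,R_n$ and diagonal matrices $X_n$ with
\begin{equation}\label{ind}
[D,Q_n]+(T_{<n}+X_n)Q_n=Q_nR_n,\qquad\nn{R_n}_{\sigma_n}\le\theta r_{n-1}/3 .
\end{equation}
We will have $Q_n=(I+W_0)\cdots(I+W_{n-1})$ and $W_m^{[\sigma_m]}\le B_m$, where the $B_m$ are as in (H). Suppose this has been done up to step $n$.

\textbf{Estimate of $Q_n^{\pm1}$.} Expand $Q_n$, and expand each $(I+W_m)^{-1}$ in a Neumann series. Every word in $W_0,\dots,W_{n-1}$ occurs at most once in $Q_n$, and at most once in $Q_n^{-1}$. Since $\sigma_n\le\sigma_m$ for $m<n$, we get
\begin{equation}\label{words}
(Q_n^{\pm1}-I)^{[\sigma_n]}\le\sum_{l\ge1}(B_0+\dots+B_{n-1})^l .
\end{equation}
By (H), with $F_m=0$ for $m\geq n$, it follows that $\|Q_n^{\pm1}-I\|_{\sigma_n}\le1/15$. By \eqref{module}, for every $A$,
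\begin{equation}\label{conj}
\nn{Q_n^{-1}AQ_n-A}_{\sigma_n}\le\tfrac14\nn A_{\sigma_n}.
\end{equation}

\textbf{The counterterm.} Put $P_n=R_n+Q_n^{-1}T^{(n)}Q_n$. Since $\nn{T^{(n)}}_{\sigma_n}\le e^K\nn{T^{(n)}}_0$, we have
\[
\nn{P_n}_{\sigma_n}\le\tfrac13\theta r_{n-1}+\tfrac54e^K\nn{T^{(n)}}_0\le\tfrac13r_n .
\]
By \eqref{conj}, the map $Y\mapsto\overline{Q_n^{-1}YQ_n}$ on the Banach space of diagonal matrices is within $1/4$ of the identity. So there is a diagonal $Y_n$ with $\nn{Y_n}_0\le\frac43\nn{P_n}_{\sigma_n}\le r_n$ such that
\[
G_n=P_n+Q_n^{-1}Y_nQ_n
\]
has zero diagonal. Moreover, $\nn{G_n}_{\sigma_n}\le(1+\frac54\cdot\frac43)\nn{P_n}_{\sigma_n}\le r_n$. With $X_{n+1}=X_n+Y_n$, the identity in \eqref{ind} becomes
\begin{equation}\label{half}
[D,Q_n]+(T_{<n+1}+X_{n+1})Q_n=Q_nG_n .
\end{equation}

\textbf{The homological equation.} Split $G_n=G_n'+G_n''$, where $G_n'$ is the part with $\rho(i,j)\le2^n$. Put
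\[
(W_n)_{ij}=\frac{(G_n')_{ij}}{d_j-d_i}\quad(i\ne j),\qquad(W_n)_{ii}=0 .
\]
Then $[D,W_n]=-G_n'$. Also $W_n^{[\sigma_n]}\le B_n$, where $B_n$ is formed from $F_n=G_n^{[\sigma_n]}$. In particular $\|W_n\|_{\sigma_n}\le\theta/16$ by (H).

\textbf{Estimate of $R_{n+1}$.} Let $Q_{n+1}=Q_n(I+W_n)$. Multiply \eqref{half} on the right by $I+W_n$, and add $Q_n[D,W_n]$ to both sides. By \eqref{leib} we obtain the identity in \eqref{ind} at step $n+1$, with
\[
R_{n+1}=(I+W_n)^{-1}(G_n''+G_nW_n).
\]
We have $\nn{G_n''}_{\sigma_{n+1}}\le e^{-(\sigma_n-\sigma_{n+1})2^n}r_n=\theta r_n/16$ and $\nn{G_nW_n}_{\sigma_n}\le\theta r_n/16$. Hence $\nn{R_{n+1}}_{\sigma_{n+1}}\le\frac{16}{15}\cdot\frac18\theta r_n\le\theta r_n/3$. This completes the induction.

\textbf{Convergence.} Put $\Delta_n^\pm=Q_{n+1}^{\pm1}-Q_n^{\pm1}$, so that
\[
\Delta_n^+=Q_nW_n,\qquad\Delta_n^-=-(I+W_n)^{-1}W_nQ_n^{-1}.
\]
Then \eqref{Delta} follows from \eqref{module}. Let $\mathcal N=\sum_{l\ge0}B^l$, which has finite Schur norm. By \eqref{words}, $|Q_n^{\pm1}|\le\mathcal N$ and $\sum_n|\Delta_n^\pm|\le\mathcal NB\mathcal N$. So $Q_n$ and $Q_n^{-1}$ converge entrywise; in (B) each diagonal converges in $\B$. By dominated convergence the limits are mutually inverse, and they obey the stated bound. Finally, $X_n\to X=\sum_nY_n$ and $R_n\to0$ in $\nn\cdot_0$, and $T$ has bounded entries. Dominated convergence in \eqref{ind} gives \eqref{main}.
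\end{proof}

\section{Proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}

\begin{proof}[Proof of Theorem \ref{thmA}]
(i) We use (S) with $p=\infty$ and $\theta=2^{-b-1}$. For $m\le n$,
\[
\nn{T^{(m)}}_0\le t(2^{m-1})\le2^{b}2^{b(n-m)}t(2^n).
\]
Hence $r_n\le2^{b+3}e^Kt(2^n)$. Since $r^at(r)$ is nonincreasing,
\begin{equation}\label{tail}
\sum_{n:\,2^n\ge r}t(2^n)\le\frac{t(r)}{1-2^{-a}}\qquad(r\ge1).
\end{equation}
So $\sum r_n<\infty$, and every $B$ in (H) satisfies $B\le C_1M$ with $C_1=2^{b+3}e^K/(1-2^{-a})$. Take $C_0=6C_1$ and $c_0=\theta/(60C_1)$. Then Proposition \ref{iter} gives a solution with
\[
|Q^{\pm1}-I|\le\sum_{l\ge1}(C_1M)^l,\qquad\|Q^{\pm1}-I\|\le2C_1\kappa .
\]
The $(i,i)$ entry of \eqref{main} is $(X_i+T_{ii})Q_{ii}=-\sum_{k\ne i}T_{ik}Q_{ki}$. This gives the bound on $X$.

In the Hermitian case, replace $Q$ by the matrix $U$ of Lemma \ref{unique}(ii). Since $|U_{ii}|\le1$ and $M$ is symmetric, $|U^{\pm1}|\le\sum_{l\ge0}(2C_1M)^l$. Therefore
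\[
|Ue^{-\ii zD}U^{-1}|\le\sum_{l\ge0}(l+1)(2C_1M)^l\le I+\Phi ,
\]
which proves \eqref{dyn}.

Now let $\mathfrak L$ be a closed subalgebra as in the statement. The matrices at each step of the iteration decay exponentially away from the diagonal. So all the series defining their diagonals converge in $\ell^\infty$, and by induction these diagonals lie in $\mathfrak L$. The series $X=\sum Y_n$ also converges in $\ell^\infty$.

(ii) Fix $j$ and a finite set $F\not\ni j$. Put $T_{ij}=T_{ji}=t_i:=t(\rho(i,j))$ for $i\in F$, and let all other entries vanish. For $i\in F$, the $(i,i)$ and $(i,j)$ entries of \eqref{main} are
\[
X_iQ_{ii}+t_iQ_{ji}=0,\qquad(d_i-d_j+X_i)Q_{ij}+t_iQ_{jj}=0 .
\]
The first gives $|X_i|\le t_i/2$. The second then gives $|d_i-d_j||Q_{ij}|\ge\frac23t_i-\frac16t_i$, that is, $|Q_{ij}|\ge M_{ij}/2$. Hence $\sum_{i\in F}M_{ij}\le2\|Q-I\|\le2/3$. Since $F$ and $j$ are arbitrary, $\kappa\le2/3$.
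\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We use (B) with $\theta=2^{-s-1}$. The sequence $u_m=2^{ms}\nn{T^{(m)}}_0$ has $\ell^p$ norm at most $2^s\|T\|_{p,s}$. Since $2^{ns}r_n=4e^K\sum_{m\le n}2^{m-n}u_m$, Young's inequality gives
\begin{equation}\label{rp}
\big\|(2^{ns}r_n)_n\big\|_{\ell^p}\le C\|T\|_{p,s}.
\end{equation}
By H\"older's inequality and \eqref{gk}, $\|B_n\|\le\gamma^{-1}2^{n\nu}r_n$. The assumption on $s$ now gives
\begin{equation}\label{Bsum}
\sum_n\|B_n\|\le\gamma^{-1}\sum_n2^{n\nu}r_n\le C\gamma^{-1}\|T\|_{p,s}.
\end{equation}
So Proposition \ref{iter} applies when $c$ is small. It gives the bounds on $\|X\|_{1,0}$ and $\|Q^{\pm1}-I\|_{1,0}$.

If $s=\tau$, then $p=1$ and the estimates are complete. Let $s>\tau$. Put $\chi(l)=2^{l(s-\tau)}$ for $l\le0$, and $\chi(l)=2^{l(s-\tau)}\exp(-K2^{l-1})$ for $l\ge1$. Then $\chi\in\ell^1(\Z)$. By \eqref{Delta}, $\nn{\Delta_n^\pm}_{\sigma_n}\le2\gamma^{-1}2^{n\tau}r_n$, and therefore
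\[
2^{m(s-\tau)}\nn{(Q^{\pm1}-I)^{(m)}}_0\le2\gamma^{-1}\sum_n\chi(m-n)\,2^{ns}r_n .
\]
Young's inequality and \eqref{rp} give the bound on $\|Q^{\pm1}-I\|_{p,s-\tau}$.

For the direct problem, replace the identity in \eqref{ind} by
\[
[D,Q_n]+T_{<n}Q_n=Q_n(X_n+R_n).
\]
Keep $P_n$, take $Y_n=\overline{P_n}$ and $G_n=P_n-Y_n$, and define $W_n$ by $[D+X_{n+1},W_n]=-G_n'$. Since $\nn{X_{n+1}}_0\le\sum_mr_m\le\eta$, the bounds \eqref{gk} hold for $D+X_{n+1}$. We have
\[
(X_{n+1}+G_n)(I+W_n)+[D,W_n]=(I+W_n)X_{n+1}+G_n''+G_nW_n .
\]
So the new identity holds at step $n+1$ with the same formula for $R_{n+1}$. All estimates are unchanged, and the limit satisfies $(T+D)Q=Q(D+X)$.

If $D$ and $T$ are real symmetric, both constructions give real $X$ and $Q$. Apply Lemma \ref{unique}(ii), with the diagonal matrix $D+X$ in the direct case. It shows that $Q^*Q$ is diagonal. Since $Q^*$ is the transpose of $Q$, this diagonal lies in $\B$, within $3\|Q-I\|_{1,0}$ of $1$. Its inverse square root is given by the binomial series in $\B$. Hence $Q(Q^*Q)^{-1/2}$ obeys the same bounds as $Q$.
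\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) We have
\[
\sum_jM_{ij}\le\sum_{n\ge0}t(2^{n-1})\sum_{0<|j-i|\le2^n}|d_i-d_j|^{-1}.
\]
Apply Lemma \ref{count} with $\mu=1$. There $\beta>1$ if $\tau>d$, and $\beta=1$ otherwise.

(ii) By (i), $\kappa\le C\eps/\gamma$. By \eqref{distal}, $M_{ij}\le\eps\gamma^{-1}|i-j|^{\tau-s}$. If $\tau>d$, restricting the sum above to $2^n\ge N$ gives $\sum_{|j-i|\ge N}M_{ij}\le C\eps\gamma^{-1}N^{\tau-s}$. Now apply Lemma \ref{paths}.

(iii) Use (S) with $p=2$ and $\theta=2^{-s-1}$. Since $\nn{T^{(m)}}_0\le\|T^{(m)}\|_{2,0}$, the bound \eqref{rp} holds. The Cauchy--Schwarz inequality and Lemma \ref{count} with $\mu=2$ give $\|B_n\|\le C\gamma^{-1}2^{n\tau}r_n$. We sum as in \eqref{Bsum} and apply Proposition \ref{iter}.

(iv) The potential is a variant of P\"oschel's Cantor example \cite{Pos83}. Let $\lambda=2^{-\tau/d}<1/2$, and let $\beta_v(m)=\lfloor m/2^v\rfloor\bmod2\in\{0,1\}$. Put
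\[
d_i=\sum_{v\ge0}\sum_{u=1}^d\beta_v(i_u)\lambda^{vd+u-1}.
\]
If $v$ is the first digit in which some coordinates of $i$ and $j$ differ, then $|i-j|\ge2^v$ and $|d_i-d_j|\ge\frac{1-2\lambda}{1-\lambda}\lambda^{d-1}2^{-v\tau}$. So \eqref{distal} holds. By the divergence assumption we can choose $\eta_0,\dots,\eta_{n-1}$ with
\[
0\le\eta_v\le\min\{\eps2^{v\tau}t(2^v),\ \eps^2/4,\ 1/100\},\qquad\sum_v\eta_v=\pi/2 .
\]

The first $n$ digits of $i_1$ identify $\ell^2(\Z^d)$ with $(\C^2)^{\otimes n}\otimes\ell^2(\Z^d)$. Under this identification $D=\sum_{v<n}2^{-v\tau}\Pi_v+D'$, where $\Pi_v$ is $\diag(0,1)$ on the $v$-th factor and $D'$ acts on the last factor. Let $U$ be the product of the plane rotations by $\eta_v$ on the first $n$ factors. Then $UDU^{-1}=D+X+T$ with $X$ diagonal. Here $T$ is real symmetric, and it connects only sites that differ in a single digit $v<n$ of $i_1$. These sites are at distance $2^v$, and the entry has modulus at most $2^{-v\tau}\eta_v$. Hence $|T_{ij}|\le\eps t(|i-j|)$ and $\|T\|_{2,\tau}^2\le2\sum\eta_v^2\le\eps^2$. Also $1-U_{ii}^2\le\sum\eta_v^2<1/49$.

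Suppose that $(X',Q)$ is a solution with $\|Q-I\|_{\rm op}\le1/3$, and put $Y=X-X'$. Then $U^*YQ=[D,U^*Q]$ has zero diagonal. By the Cauchy--Schwarz inequality,
\[
\tfrac12|Y_i|\le|U_{ii}Y_iQ_{ii}|\le\sum_{k\ne i}|U_{ki}Y_kQ_{ki}|\le\tfrac17\cdot\tfrac13\sup_k|Y_k| .
\]
So $Y=0$, and $\Delta=U^*Q$ is diagonal with $\|\Delta^{-1}\|_{\rm op}\le3/2$. Let $S$ act as $\diag(1,-1)$ on each of the first $n$ factors. Then $SUS=U^{-1}$ and $S\Delta S=\Delta$, so
\[
\|U-U^{-1}\|_{\rm op}=\|(Q-SQS)\Delta^{-1}\|_{\rm op}\le\tfrac23\cdot\tfrac32=1 .
\]
But $U$ has the eigenvalue $\exp(\ii\sum\eta_v)=\sqrt{-1}$, so this norm equals $2$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thmD}}

We begin with the separation of eigenvalues, which holds at any coupling.

\begin{lem}\label{gap}
Let $T$ be a Hermitian matrix on $\Z/q\Z=\{0,\dots,q-1\}$ that commutes with translations, and let $v_0\le\dots\le v_{q-1}$. The eigenvalues $E_0\le\dots\le E_{q-1}$ of $A=T+\diag(v_n)$ satisfy
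\[
E_{l+m}-E_l\ge\min_{0\le n<q-m}(v_{n+m}-v_n)\qquad(0\le l<l+m<q).
\]
\end{lem}

\begin{proof}
Call the minimum $\delta$. The matrix $A'=T+\diag(v_{n+m\bmod q})$ is a translate of $A$, so it has the same eigenvalues. Consider three subspaces:
\begin{itemize}
\item the span of the lowest $l+m+1$ eigenvectors of $A'$;
\item the orthogonal complement of the lowest $l$ eigenvectors of $A$;
\item the vectors that vanish at the last $m$ sites.
\end{itemize}
The last two have codimensions $l$ and $m$, so all three contain a common unit vector $\psi$. For this vector, $E_{l+m}\ge\langle\psi,A'\psi\rangle\ge\langle\psi,A\psi\rangle+\delta\ge E_l+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Since $\kappa_\alpha<\infty$, the $x_i$ are distinct and $\sum_kt(|k|)<\infty$.

\textbf{Step 1: periodic approximants.} By Dirichlet's theorem there are $p\in\Z^d$ and arbitrarily large $q$ with
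\[
|q\omega-p|\le q^{-1/d},\qquad\gcd(p_1,\dots,p_d,q)=1 .
\]
The homomorphism $\pi(k)=k\cdot p\bmod q$ maps $\Z^d$ onto $\X=\Z/q\Z$. Give $\X$ the metric $\rho(u,w)=\min\{|k|:\pi(k)=u-w\}$. We claim that
\begin{equation}\label{cycle}
\sum_{u\in\X\setminus\{0\}}\frac{t(\rho(u,0))}{\|u/q\|_\T^\alpha}\le\big((3/2)^\alpha+2(4d)^b\big)\kappa_\alpha .
\end{equation}
For each $u\ne0$ choose $k$ with $\pi(k)=u$ and $|k|=\rho(u,0)$. If $|k|\le q^{1/d}/(2d)$, then
\[
|k\cdot(\omega-p/q)|\le\frac1{2q}\le\frac12\|u/q\|_\T ,
\]
so $\|k\cdot\omega\|_\T\le\frac32\|u/q\|_\T$. These terms contribute at most $(3/2)^\alpha\kappa_\alpha$. For the other terms put $N=\lceil q^{1/d}\rceil$. Then $|k|\ge N/(4d)$, so $t(|k|)\le(4d)^bt(N)$. By Lemma \ref{lower},
\[
t(N)\sum_{u\ne0}\|u/q\|_\T^{-\alpha}\le2t(N)\sum_{m=1}^{q-1}(q/m)^\alpha\le2t(N)\sum_{0<|k|\le N}\|k\cdot\omega\|_\T^{-\alpha}\le2\kappa_\alpha .
\]
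This proves \eqref{cycle}.

\textbf{Step 2: the finite model.} If some $x_i$ is zero, translate the lattice so that $x_0=0$, and put $x^{(q)}=0$. In this case $f(0)$ is finite. Otherwise choose $x^{(q)}\to x$ with $qx^{(q)}\notin\Z$. For $u\in\X$, let $y_u$ be the fractional part of $x^{(q)}+u/q$. In both cases $y_{\pi(i)}\to x_i$ for each $i$ as $q\to\infty$.

Given $L\ge1$, take $q$ so large that $\pi$ is injective on $\{|i|\le L\}$ and the following holds. There is an increasing piecewise linear bijection $h$ of $[0,1]$, with slopes at least $1-1/(2L)$, such that $h(y_{\pi(i)})=x_i$ for $|i|\le L$. Put $v_u=f(h(y_u))$, which is finite, and $V=\diag(v_u)$. Put $T_{uw}=\phi_k$ if $u-w=\pi(k)$ with $|k|\le L$, and $T_{uw}=0$ otherwise. Then $T$ is Hermitian, commutes with translations and obeys \eqref{Tbound}.

For $\lambda\in[0,1]$, label the eigenvalues $E_u(\lambda)$ of $V+\lambda T$ in the same order as the points $y_u$. Thus $E_u(0)=v_u$. Starting from the smallest, the $y_u$ increase by $1/q$ each time $u$ increases by $1$. So Lemma \ref{gap} and \eqref{mono} give
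\begin{equation}\label{sep}
E_w(\lambda)-E_u(\lambda)\ge\Big(1-\frac1{2L}\Big)^\alpha(y_w-y_u)^\alpha\qquad\text{if }y_w>y_u .
\end{equation}
Let $D_\lambda=\diag(E_u(\lambda))$. By \eqref{sep} and \eqref{cycle}, the quantity $\kappa$ for $D_\lambda$ is at most $C(b,d,\alpha)\kappa_\alpha$. We choose $c\leq c_0$ so that this is at most $c_0$.

\textbf{Step 3: continuity in the coupling.} Let $J$ be the set of $\lambda\in[0,1]$ for which some unitary $U$ satisfies
\[
(V+\lambda T)U=UD_\lambda,\qquad\|U-I\|\le1/10 .
\]
Then $0\in J$, and $J$ is closed by compactness. Let $\lambda_0\in J$. The eigenvalues are simple, so for $\lambda$ near $\lambda_0$ there is a diagonalizing unitary $U_\lambda$ with $\|U_\lambda-I\|\le1/5$. The pair $(V-D_\lambda,U_\lambda)$ solves \eqref{main} for the data $D_\lambda,\lambda T$. Theorem \ref{thmA} gives another solution $(X,U)$ for these data, with $U$ unitary and $\|U-I\|\le1/10$. By Lemma \ref{unique}(i), $X=V-D_\lambda$. Hence $\lambda\in J$. So $J$ is open, and $1\in J$.

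\textbf{Step 4: the limit.} Denote the objects at $\lambda=1$ by $U^L$ and $E^L_u$; the map $\pi$ also depends on $L$. For $|i|,|j|\le L$ we have $|E^L_{\pi(j)}-f(x_j)|\le\sum_kt(|k|)$ and
\[
\big(f(x_i)-E^L_{\pi(j)}\big)U^L_{\pi(i),\pi(j)}+\sum_{|k|\le L}\phi_kU^L_{\pi(i-k),\pi(j)}=0 .
\]
Pass to a subsequence along which $U^L_{\pi(i),\pi(j)}\to Q'_{ij}$ and $E^L_{\pi(j)}\to E_j$ for all $i,j\in\Z^d$. Fatou's lemma gives $\|Q'-I\|\le1/10$. By \eqref{sep}, $E_j-E_i\ge(x_j-x_i)^\alpha$ when $x_j>x_i$. Put $D=\diag(E_i)$ and $X'=\diag(f(x_i)-E_i)$. Since $\phi\in\ell^1$, dominated convergence shows that $(X',Q')$ solves \eqref{main} for the data $D,T_\phi$.

Finally, $|E_i-E_j|\ge\|(i-j)\cdot\omega\|_\T^\alpha$, so Theorem \ref{thmA} applies on $\Z^d$ with $\kappa\le\kappa_\alpha$. By Lemma \ref{unique}(i), the counterterm it produces is $X'$. Its unitary matrix $Q$ therefore diagonalizes $H=T_\phi+D+X'$ and satisfies all the stated bounds.
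\end{proof}

\section{Proof of Theorem \ref{thmE}}

We use the classical reduction of the Maryland model \cite{GFP82,FP84,Sim85}. Write $\hat\psi(\theta)=\sum_i\psi_i\ee(i\cdot\theta)$ for $\theta\in\T^d$. Let $E\in\R$ and $\zeta_E=\arctan(\hat\phi-E)$. Since $(1+\ii\tan\pi y)/(1-\ii\tan\pi y)=\ee(y)$, a vector $\psi\in\ell^2$ satisfies $(T_\phi+V_x)\psi=E\psi$ if and only if $u=(1+\ii(\hat\phi-E))\hat\psi$ satisfies
\begin{equation}\label{cocycle}
\ee(x)\,u(\theta+\omega)=e^{-2\ii\zeta_E(\theta)}u(\theta)\qquad\text{a.e.}
\end{equation}
The rotation by $\omega$ is ergodic. Hence $|u|$ is constant, and a nonzero solution is unique up to a scalar.

Put $A=2^{b+1}\sum_kt(|k|)$. One of $|j|$ and $|k-j|$ is at least $|k|/2$, so $\sum_jt(|j|)t(|k-j|)\le At(|k|)$. Writing $c_k(F)$ for the Fourier coefficients of $F$, we get
\begin{equation}\label{powers}
|c_k(F)|\le t(|k|)\ \text{ for all }k\quad\Longrightarrow\quad|c_k(F^l)|\le A^{l-1}t(|k|)\ \text{ for all }k\text{ and }l\ge1 .
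\end{equation}

\begin{proof}[Proof of Theorem \ref{thmE}{\rm(i)}]
Choose an even sequence with
\[
0\le b_k\le t(|k|)\|k\cdot\omega\|_\T^{-1},\qquad\sum b_k=\infty,\qquad\sum b_k^2<\infty .
\]
To do so, enumerate the pairs $\pm k$, let $a_n$ be the minimum of $1$ and the $n$-th upper bound, and take $a_n/(1+a_1+\dots+a_n)$. For small $\eps'>0$ put
\[
\zeta(\theta)=\eps'\sum_{k\ne0}b_k\|k\cdot\omega\|_\T\,\ee(k\cdot\theta),\qquad\hat\phi=\tan\zeta .
\]
Then $\phi$ is real and even, and $\zeta_0=\zeta$. By \eqref{powers}, $|\phi_k|\le A^{-1}\tan(\eps'A)\,t(|k|)\le\eps t(|k|)$.

The equation $h(\theta+\omega)-h(\theta)=-2\zeta(\theta)$ has a real solution $h\in L^2$ with $|c_k(h)|\asymp\eps'b_k$ for $k\neq0$. So $u=e^{\ii h}$ solves \eqref{cocycle} with $x=E=0$, and $0$ is a simple eigenvalue. Suppose that its eigenfunction lies in $\ell^1$. Then $u$ is a unimodular function with an absolutely convergent Fourier series. Write $u=\ee(m\cdot\theta)e^{\ii h'}$ with $m\in\Z^d$ and $h'$ real and continuous. By the Wiener--L\'evy theorem, applied locally, $h'$ also has an absolutely convergent Fourier series. By \eqref{cocycle} and continuity, $h'(\cdot+\omega)-h'+2\zeta$ is constant. Hence $c_k(h')=c_k(h)$ for $k\ne0$, which contradicts $\sum b_k=\infty$.
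\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}{\rm(ii)}]
For $m\ge1$ and $y\in\R^d$ put
\[
(L_{m,y}F)(\theta)=\sum_{n=0}^{m-1}\big(F(\theta+y+n\omega)-F(\theta+n\omega)\big).
\]
Suppose that \eqref{cocycle} has a solution with $|u|=1$. Iterating it $m$ times gives
\[
\exp\Big(-2\ii\sum_{n<m}\zeta_E(\theta+n\omega)\Big)=\ee(mx)\,u(\theta+m\omega)\overline{u(\theta)} .
\]
Comparing this at $\theta$ and $\theta+y$, we obtain
\begin{equation}\label{equi}
\sup_m\|\sin(L_{m,y}\zeta_E)\|_{L^2}\le\|u(\cdot+y)-u\|_{L^2}\longrightarrow0\qquad(y\to0).
\end{equation}
We construct a hopping $\eps\phi$ for which \eqref{equi} fails at every $E$.

\textbf{Step 1: choice of $m$ and $y$.} The operator $L_{m,y}$ is the Fourier multiplier with $\lambda_0=0$ and
\[
\lambda_k=(\ee(k\cdot y)-1)\frac{\ee(mk\cdot\omega)-1}{\ee(k\cdot\omega)-1}\qquad(k\ne0).
\]
The function $\Psi(m,y)=\sum_kt(|k|)^2|\lambda_k|^2$ is continuous in $y$ and vanishes at $y=0$. Fix $\delta>0$, and average $\Psi$ over $|y|\le\delta$ and $1\le m\le m_0$. The mean of $|\ee(k\cdot y)-1|^2$ is at least $1$ for large $|k|$. The mean of $|\ee(mk\cdot\omega)-1|^2$ tends to $2$ as $m_0\to\infty$. By Fatou's lemma and the hypothesis, the average of $\Psi$ tends to infinity. The intermediate value theorem then gives $m_j$ and $y_j\to0$ with $\Psi(m_j,y_j)=1$. Write $L_j=L_{m_j,y_j}$.

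\textbf{Step 2: choice of $\phi$.} Let $\phi_0=0$ and $\phi_k=\xi_kt(|k|)$ for $k\ne0$. Here $\xi_{-k}=\overline{\xi_k}$, and the $\xi_k$ belonging to different pairs $\pm k$ are independent and uniform on the unit circle. By Parseval's identity and \eqref{powers},
\begin{equation}\label{L2}
\|L_j\hat\phi\|_{L^2}=1,\qquad\|L_j\hat\phi^{\,l}\|_{L^2}\le A^{l-1}.
\end{equation}
By Weissler's theorem \cite{Wei80}, the Poisson kernel of radius $3^{-1/2}$ defines a contraction from $L^2(\T)$ to $L^4(\T)$. Taking tensor products gives
\[
\E|P|^4\le9^l(\E|P|^2)^2
\]
for every polynomial $P$ of degree at most $l$ in the $\xi_k$ and their conjugates. The inequality extends to uniform limits of such polynomials, so it applies to $P=(L_j\hat\phi^{\,l})(\theta)$. The law of this variable does not depend on $\theta$, since $(\xi_k\ee(k\cdot\theta))_k$ has the same law as $(\xi_k)_k$. With \eqref{L2} we get $\E\|L_j\hat\phi^{\,l}\|_{L^4}\le3^{l/2}A^{l-1}$. Hence
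\[
N_j=\sum_{l\ge1}(4A)^{1-l}\|L_j\hat\phi^{\,l}\|_{L^4}
\]
satisfies $\E N_j<4$. By Fatou's lemma we can fix a realization with $N_j\le5$ for infinitely many $j$.

\textbf{Step 3: conclusion.} Let $0<\eps\le\min\{1/(4A),1/25\}$ and $E\in\R$. Expanding $\arctan z=\operatorname{Im}\log(1+\ii z)$ at $z=-E$ gives
\[
\zeta_E=\arctan(\eps\hat\phi-E)=\sum_{l\ge0}a_l\eps^l\hat\phi^{\,l},\qquad a_1=\frac1{1+E^2},\qquad|a_l|\le a_1\quad(l\ge2).
\]
Put $G_j=L_j\zeta_E$, which is real. If $N_j\le5$, then $\|G_j\|_{L^4}\le5a_1\eps$. By \eqref{L2},
\[
\|G_j\|_{L^2}\ge a_1\eps\Big(1-\sum_{l\ge2}4^{1-l}\Big)=\tfrac23a_1\eps .
\]
Since $\sin^2z\ge z^2-z^4/3$ for real $z$, we obtain, for infinitely many $j$,
\[
\|\sin G_j\|_{L^2}^2\ge a_1^2\eps^2\Big(\frac49-\frac{625}3\eps^2\Big)\ge\frac{a_1^2\eps^2}9 .
\]
As $y_j\to0$, this contradicts \eqref{equi}. So $E$ is not an eigenvalue of $\eps T_\phi+V_x$ for any $x$.
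\end{proof}

\end{document}
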